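\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\e}{\varnothing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{con}{Conjecture}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}

\begin{document}

\title[Harada's conjecture for principal 3-blocks]{Harada's conjecture for the principal $3$-blocks of symmetric and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada conjectured in 1981 that unions of $p$-blocks are the only sets of irreducible characters satisfying weak block orthogonality. We prove this for the principal $3$-block of every symmetric and alternating group, and for infinitely many other $3$-cores in all weights.
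\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $p$ be a prime. For $J\subseteq\Irr(G)$, put
\[
\theta_J=\sum_{\chi\in J}\chi(1)\chi .
\]
If $J$ is a union of $p$-blocks, then $\theta_J$ vanishes on the $p$-singular elements of $G$. A theorem of Osima says that $J$ is a union of blocks provided that $\sum_{\chi\in J}\chi(h)\chi$ has this property for every $p$-regular $h$ (see Chapter 3 of \cite{N}). Harada \cite{H} predicted that it is enough to test $h=1$.

\begin{con}[Harada]
If $\theta_J$ vanishes on all $p$-singular elements of $G$, then $J$ is a union of $p$-blocks of $G$.
\end{con}

We say that the conjecture \textbf{holds for a block} $B$ if every such $J$ either contains $\Irr(B)$ or is disjoint from it. Harada \cite{H} treated cyclic defect groups, and Kiyota and Okuyama \cite{KO} proved the conjecture for $p$-solvable groups. Some small defect groups have also been handled. For example, Ardito \cite{A} verified it by computer for blocks with elementary abelian defect groups of order $32$.

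For symmetric groups, the hypothesis says that certain signed sums of character degrees are zero. The difficulty is to rule out accidental cancellation in these sums. Our main result does this for the principal $3$-block.

\begin{thml}\label{thmA}
Harada's conjecture holds for the principal $3$-block of $\mathsf{S}_n$ and for the principal $3$-block of $\mathsf{A}_n$, for every $n$.
\end{thml}

The principal $3$-block of $\mathsf{S}_n$ has core $\e$, $(1)$ or $(2)$. So Theorem \ref{thmA} is contained in the next result, where $k=0$ gives the empty core.

\begin{thml}\label{thmB}
Let $B$ be a $3$-block of $\mathsf{S}_n$, of any weight. Suppose that its core, or the conjugate of its core, is either $(1)$ or $(2k,2k-2,\ldots,2)$ with $k\geq0$ and $k\not\equiv4\pmod 9$. Then Harada's conjecture holds for $B$, and for the blocks of $\mathsf{A}_n$ covered by $B$.
\end{thml}

These theorems fall short of the full conjecture for symmetric groups. We do not treat the remaining $3$-cores or other primes, and both halves of our proof use that the abacus has exactly three runners.

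Section \ref{Prelim} rewrites the hypothesis in terms of $3$-quotients. In Section \ref{Reduction} we show that a set $J$ which meets the block contains a partition whose quotient is supported on the first runner. This step is $3$-adic. A symmetry of the other two runners forces certain partitions to have empty $3^j$-core for every $j$, which is only possible if they are empty. In Section \ref{OneRunner} we use signs to show that $J$ contains all or none of the partitions supported on the first runner, and we deduce Theorem \ref{thmB}.

Besides the Murnaghan--Nakayama rule, we use the rational function attached to a diagram by Kerov \cite{K}, and a case of a theorem of Bessenrodt \cite{B} on addable and removable hooks.

\section{Preliminaries}\label{Prelim}

\subsection{The abacus}

We refer to \cite{JK} for characters of symmetric groups and to \cite{M} for symmetric functions. For a partition $\lambda$ of $n$, we write $\lambda'$ for its conjugate, $H(\lambda)$ for the product of its hook lengths, and $f^\lambda=\chi^\lambda(1)=n!/H(\lambda)$. The box $u=(i,j)$ has content $\ct(u)=j-i$. The partition $(1)$ is also denoted by $\square$.

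The \textbf{beads} of $\lambda$ are the integers $\lambda_i-i$ for $i\geq1$, and the other integers are its \textbf{gaps}. Adding a rim hook of length $h$ moves a bead $x$ to a gap $x+h$. The leg length of this hook is the number of beads strictly between $x$ and $x+h$. The \textbf{runners} are the residue classes modulo $3$.

Fix a $3$-core $\kappa$. Let $a>b>c$ be its largest beads on the three runners, and set
\[
D=2a-b-c.
\]
Note that $3$ divides $D$. Every partition with $3$-core $\kappa$ has the form $[\alpha,\beta,\gamma]$ for a unique triple of partitions. By this we mean that its beads are
\[
a+3(\alpha_i-i+1),\qquad b+3(\beta_i-i+1),\qquad c+3(\gamma_i-i+1)\qquad(i\geq1).
\]
Its weight is $|\alpha|+|\beta|+|\gamma|$. Adding a box of content $j$ to $\alpha$ moves the bead $a+3j$ to $a+3j+3$, and likewise for $\beta$ and $\gamma$.

For the cores in Theorem \ref{thmB} we have
\begin{equation}\label{cores}
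\begin{array}{c|c|c}
\kappa&(a,b,c)&D\\ \hline
(2k,2k-2,\ldots,2)&(2k-1,\,-k-2,\,-k-3)&6k+3\\
(1)&(0,\,-2,\,-4)&6
\end{array}
\end{equation}
If $\kappa$ is $\e$ or $(1)$, then $[\alpha,\beta,\gamma]'=[\gamma',\beta',\alpha']$. The other cores in the table are not self-conjugate.

\subsection{Admissible functions}

From now on $\kappa$ is one of the cores in \eqref{cores}, $w\geq1$ and $n=|\kappa|+3w$. Let $\mathcal{P}$ be the set of partitions of $n$ with $3$-core $\kappa$. We call a function $\varphi:\mathcal{P}\to\{0,\frac12,1\}$ \textbf{admissible} if it has the following two properties.
\begin{itemize}
\item[(i)] For every $h\geq 1$ and every partition $\mu$ with core $\kappa$ and weight $w-h$, we have
\begin{equation}\label{relation}
\sum_\lambda(-1)^{\ell(\lambda/\mu)}\varphi(\lambda)f^\lambda=0 .
\end{equation}
Here $\lambda$ runs over the partitions obtained by adding a rim hook of length $3h$ to $\mu$, and $\ell(\lambda/\mu)$ is the leg length of that hook.
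\item[(ii)] If $\varphi(\lambda)=\frac12$, then $\kappa\in\{\e,(1)\}$ and $\lambda=[\alpha,\e,\alpha']$ for some $\alpha$.
\end{itemize}
The value $\frac12$ is only needed for alternating groups.

\begin{lem}\label{admissible}
Let $G\in\{\mathsf{S}_n,\mathsf{A}_n\}$, and let $J\subseteq\Irr(G)$ be such that $\theta_J$ vanishes on the $3$-singular elements. For $\lambda\vdash n$, let $\varphi(\lambda)$ be the proportion of the irreducible constituents of $(\chi^\lambda)_G$ that belong to $J$. Then the restrictions of $\varphi$ and $1-\varphi$ to $\mathcal{P}$ are admissible.
\end{lem}

\begin{proof}
The complement of $J$ also satisfies the hypothesis, since $\theta_{\Irr(G)}$ is the regular character. So it suffices to consider $\varphi$.

The character of $\mathsf{S}_n$ induced from $\theta_J$ is $\sum_{\lambda\vdash n}\varphi(\lambda)f^\lambda\chi^\lambda$. It vanishes on every permutation with a cycle of length $3h$. Property (i) now follows from the Murnaghan--Nakayama rule and the linear independence of $\Irr(\mathsf{S}_{n-3h})$.

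Suppose that $\lambda\in\mathcal{P}$ and $\varphi(\lambda)=\frac12$. Then $G=\mathsf{A}_n$ and $\lambda=\lambda'$. Hence $\kappa\in\{\e,(1)\}$, $b=-2$ and $\lambda=[\alpha,\beta,\alpha']$. The diagonal hooks of $\lambda$ have lengths $2x+1$, where $x$ runs over the non-negative beads. Consider the two classes of $\mathsf{A}_n$ with these cycle lengths. By \cite[Theorem 2.5.13]{JK}, the irreducible characters taking different values on them are exactly the two constituents of $(\chi^\lambda)_G$. Only one of these lies in $J$, so $\theta_J$ is non-zero on one of the two classes. Therefore these classes are $3$-regular. If $\beta\neq\e$, then $x=3\beta_1-2$ is a non-negative bead and $3$ divides $2x+1$, which is impossible. This proves (ii).
\end{proof}

In particular, the constant function $1$ satisfies \eqref{relation}.

\subsection{Signed degrees}

Choose a large integer $N$ and discard all beads below $-N$. Number the remaining beads of $\kappa$ in decreasing order. A partition $\lambda$ with core $\kappa$ is obtained by sliding these beads along their runners without overtaking. Its beads $x_1,x_2,\ldots$ therefore inherit a numbering. Put
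\[
W(\lambda)=\frac{\prod_{i<j}(x_i-x_j)}{\prod_i(x_i+N)!}.
\]
By the Frobenius degree formula, $|W(\lambda)|=1/H(\lambda)$.

Let $X,Y,Z$ be three alphabets. We write $s_\alpha$ for the Schur functions and $p_h$ for the power sums.

\begin{lem}\label{harmonic}
Let $\varphi$ be admissible, and put
\[
\Psi=\sum_{\lambda=[\alpha,\beta,\gamma]\in\mathcal{P}}\varphi(\lambda)W(\lambda)\,s_\alpha(X)s_\beta(Y)s_\gamma(Z).
\]
Then, for all $h\geq1$,
\[
\Bigl(\frac{\partial}{\partial p_h(X)}+\frac{\partial}{\partial p_h(Y)}+\frac{\partial}{\partial p_h(Z)}\Bigr)\Psi=0 .
\]
\end{lem}

\begin{proof}
Suppose that $\lambda$ is obtained from $\mu$ by moving a bead from $x$ to $x+3h$. Say that it passes $\ell$ beads, of which $\ell_0$ lie on its own runner. Then one component of the triple gains a rim hook of length $h$ and leg length $\ell_0$. The move multiplies the sign of $W$ by $(-1)^\ell$, and renumbering the runner multiplies it by $(-1)^{\ell_0}$. So \eqref{relation} is equivalent to
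\[
\sum_\lambda(-1)^{\ell_0}\varphi(\lambda)W(\lambda)=0.
\]
The operator $h\,\partial/\partial p_h$ acts on Schur functions by removing rim hooks of length $h$, with sign $(-1)^{\ell_0}$. The lemma follows.
\end{proof}

Next we compute $W$. Let $K(z)=z^2/(z^2-9)$. For an integer $t$ and a partition $\alpha$, define
\begin{equation}\label{kerov}
r_{t,\alpha}(z)=\frac1{z-t}\prod_{u\in\alpha}K(z-t-3\ct(u))
=\frac{\prod_{u\text{ removable}}(z-t-3\ct(u))}{\prod_{u\text{ addable}}(z-t-3\ct(u))}.
\end{equation}
The second equality is checked by adding one box at a time. Up to rescaling, this is Kerov's function \cite{K}. For $\mu=[\alpha,\beta,\gamma]$, set $R_\mu=r_{a,\alpha}\,r_{b,\beta}\,r_{c,\gamma}$.

\begin{lem}\label{residue}
If $\lambda$ is obtained from $\mu$ by moving a bead from $x$ to $x+3$, then
\[
W(\lambda)/W(\mu)=\tfrac13\Res_{z=x}R_\mu(z).
\]
\end{lem}

\begin{proof}
By the definition of $W$, the formula is true with $R_\mu$ replaced by
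\[
\frac{1}{(z+N+1)(z+N+2)(z+N+3)}\prod_{y}\frac{z+3-y}{z-y},
\]
where $y\geq-N$ runs over the beads of $\mu$. For $\mu=\kappa$ this function telescopes to $1/((z-a)(z-b)(z-c))$. Moving a bead from $y$ to $y+3$ multiplies it by $K(z-y)$. Hence it equals $R_\mu$.
\end{proof}

\begin{lem}\label{symmetry}
Fix a partition $\alpha$. For $j\in\Z$ and a partition $\beta$, put
\[
q(j)=\frac{r_{a,\alpha}(b+3j)}{r_{a,\alpha}(c-3j)},\qquad Q(\beta)=\prod_{u\in\beta}q(\ct(u)).
\]
Then, for all partitions $\beta$ and $\gamma$,
\[
\frac{W[\alpha,\beta,\gamma']}{W[\alpha,\gamma,\beta']}=(-1)^{|\beta|+|\gamma|}\,\frac{Q(\beta)}{Q(\gamma)} .
\]
\end{lem}

\begin{proof}
Let $u$ be an addable box of $\beta$. The computation in Lemma \ref{residue}, with steps of length $1$ instead of $3$, shows that the residue of $r_{t,\beta}$ at $t+3\ct(u)$ is $H(\beta)/H(\beta\cup u)$. Starting from $[\alpha,\e,\e]$, we add the boxes of $\beta$ and then those of $\gamma'$. Lemma \ref{residue} gives
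\begin{align*}
\frac{W[\alpha,\beta,\gamma']}{W[\alpha,\e,\e]}
={}&\frac{3^{-|\beta|-|\gamma|}}{H(\beta)H(\gamma)}
\prod_{u\in\beta,\ v\in\gamma}K\bigl(b-c+3\ct(u)+3\ct(v)\bigr)\\
&\times\prod_{u\in\beta}\frac{r_{a,\alpha}(b+3\ct(u))}{b-c+3\ct(u)}
\prod_{v\in\gamma}\frac{-r_{a,\alpha}(c-3\ct(v))}{b-c+3\ct(v)} .
\end{align*}
Now divide by the same expression with $\beta$ and $\gamma$ exchanged.
\end{proof}

\section{Reduction to one runner}\label{Reduction}

We first show that the numbers $Q(\beta)$ of Lemma \ref{symmetry} detect $|\beta|$ modulo powers of $3$. We write $\Z_3$ for the ring of $3$-adic integers.

\begin{lem}\label{adic}
Assume that $27\nmid D$, and let $Q$ be as in Lemma \ref{symmetry}.
\begin{itemize}
\item[(i)] We have $Q(\beta)\in(-1)^{|\beta|}+3\Z_3$ for every partition $\beta$.
\item[(ii)] Let $t\geq1$ be a power of $3$, and let $\beta$ and $\gamma$ have empty $t$-core. If $Q(\beta)=Q(\gamma)$, then $|\beta|\equiv|\gamma|\pmod{3t}$.
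\end{itemize}
\end{lem}

\begin{proof}
Let $v\in\{1,2\}$ be the $3$-adic valuation of $D$. Put $e=b-a$, so that $3\nmid e$ and $c-a=-e-D$. As $K$ is even, we have $-q(j)=E(3j)$, where
\[
E(y)=\Bigl(1+\frac{D}{e+y}\Bigr)\prod_{u\in\alpha}\frac{K(e+y-3\ct(u))}{K(e+D+y+3\ct(u))}.
\]
Each factor of the product has the form
\[
\frac{K(z_1)}{K(z_2)}=1+\frac{9(z_2-z_1)(z_2+z_1)}{z_2^2(z_1^2-9)} .
\]
Here $z_2-z_1=D+6\ct(u)$ is divisible by $3$, and the denominator is a unit of $\Z_3[[y]]$. So these factors lie in $1+27\Z_3[[y]]$. Since $v\leq2$, it follows that $E=1+3^vE_0$ for a unit $E_0$ of $\Z_3[[y]]$. This proves (i).

Taking the $3$-adic logarithm, we obtain
\[
\log(-q(j))=3^v\sum_{m\geq0}e_m(3j)^m,
\]
where $e_m\in\Z_3$ and $e_0$ is a unit.

Let $j$ run over $t$ consecutive integers. Then $\sum_j j$ is divisible by $t$, because $t$ is odd. Also, $3\sum_jj^m$ is divisible by $t$ for every $m$. The latter follows by induction on $t$, since a complete system of residues modulo $3t$ covers each residue modulo $t$ three times. Thus $3t$ divides $\sum_j(3j)^m$ for all $m\geq1$, and
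\[
3^{-v}\sum_j\log(-q(j))\equiv te_0\pmod{3t}.
\]
A partition with empty $t$-core is a disjoint union of rim hooks of length $t$, and the contents in a rim hook are consecutive. Therefore
\[
3^{-v}\log\bigl((-1)^{|\beta|}Q(\beta)\bigr)\equiv|\beta|e_0\pmod{3t},
\]
and the same holds for $\gamma$. If $Q(\beta)=Q(\gamma)$, then $(-1)^{|\beta|}=(-1)^{|\gamma|}$ by (i), and (ii) follows.
\end{proof}

\begin{thm}\label{pure}
Assume that $27\nmid D$. If $\varphi$ is admissible and not identically zero, then $\varphi[\alpha,\e,\e]\neq0$ for some $\alpha\vdash w$.
\end{thm}

\begin{proof}
Among the partitions on which $\varphi$ is non-zero, choose one whose first component $\alpha$ has maximal size. Put $s=w-|\alpha|$, and suppose that $s>0$.

Let $\Psi_\alpha(Y,Z)\neq0$ be the coefficient of $s_\alpha(X)$ in $\Psi$. By the maximality of $|\alpha|$, the function $s_\alpha(X)$ does not occur in $\partial\Psi/\partial p_h(X)$. So Lemma \ref{harmonic} shows that $\Psi_\alpha$ is annihilated by $\partial/\partial p_h(Y)+\partial/\partial p_h(Z)$ for all $h$. Hence it is a polynomial in the differences $p_h(Y)-p_h(Z)$. In plethystic notation, $\Psi_\alpha=F[Y-Z]$ for a non-zero homogeneous symmetric function $F$ of degree $s$.

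Put $g(\beta,\gamma)=\langle F,s_\beta s_\gamma\rangle$. Then $F[Y+Z]=\sum g(\beta,\gamma)s_\beta(Y)s_\gamma(Z)$. Since $s_\gamma[-Z]=(-1)^{|\gamma|}s_{\gamma'}(Z)$, we get
\[
\varphi[\alpha,\beta,\gamma']\,W[\alpha,\beta,\gamma']=(-1)^{|\gamma|}g(\beta,\gamma)
\]
whenever $|\beta|+|\gamma|=s$. But $g$ is symmetric in its arguments. By Lemma \ref{symmetry},
\begin{equation}\label{key}
\varphi[\alpha,\beta,\gamma']\,Q(\beta)=\varphi[\alpha,\gamma,\beta']\,Q(\gamma)\neq0
\qquad\text{if }g(\beta,\gamma)\neq0 .
\end{equation}
If $\beta$ and $\gamma$ are both non-empty, then neither value of $\varphi$ can be $\frac12$. Therefore
\begin{equation}\label{equal}
Q(\beta)=Q(\gamma)\qquad\text{if }g(\beta,\gamma)\neq0\text{ and }\beta\neq\e\neq\gamma .
\end{equation}

\underline{Step 1: there is a partition $\beta$ of $s$ with $Q(\beta)=1$.}
Apply \eqref{key} with $\gamma=\e$ to the Schur constituents $s_\beta$ of $F$. This gives the claim unless $F$ is a multiple of $s_\alpha$ and $\varphi[\alpha,\e,\alpha']=\frac12$.

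In that case $Q(\alpha)=\frac12\equiv-1\pmod 3$, so $s$ is odd by Lemma \ref{adic}(i). If $s>1$, let $\beta$ be obtained by removing a box from $\alpha$. Then $Q(\beta)=Q(\square)$ by \eqref{equal}, which contradicts Lemma \ref{adic}(i). If $s=1$, then $r_{a,\alpha}(z)=(z-a)/((z-a)^2-9)$. Hence $Q(\alpha)=q(0)$ equals $5/16$ for $\kappa=\e$ and $-7/10$ for $\kappa=(1)$, again a contradiction.

\underline{Step 2: $F\in\Q[p_t,p_{2t},p_{3t},\ldots]$ for every power $t$ of $3$.}
This is clear for $t=1$. Assume that it holds for $t$. Then $F[Y+Z]$ is a polynomial in the $p_{ht}(Y)$ and $p_{ht}(Z)$. By the Murnaghan--Nakayama rule, $\beta$ and $\gamma$ have empty $t$-core whenever $g(\beta,\gamma)\neq0$.

The partition $\beta$ found in Step 1 satisfies $g(\beta,\e)\neq0$. So Lemma \ref{adic}(ii) shows that $3t$ divides $s$. For any pair as in \eqref{equal}, the same lemma gives $|\beta|\equiv|\gamma|\pmod{3t}$. As $|\beta|+|\gamma|=s$, we conclude that $g(\beta,\gamma)=0$ unless $3t$ divides $|\gamma|$.

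Now let $3t\nmid h$. Then $\langle F,s_\beta p_h\rangle=0$ for all $\beta$, that is, $\partial F/\partial p_h=0$. This proves the claim for $3t$.

Finally, taking $t>s$ in Step 2 gives $F=0$. This contradiction shows that $s=0$.
\end{proof}

\section{Partitions supported on one runner}\label{OneRunner}

In this section we prove that $\varphi[\alpha,\e,\e]$ does not depend on $\alpha$. We call a partition \textbf{flat} if it has no removable rim $3$-hook of leg length $1$. A \textbf{successor} of $\mu$ is a partition obtained by adding a rim $3$-hook to $\mu$. The first assertion of the next lemma is a special case of Bessenrodt's theorem \cite{B}.

\begin{lem}\label{star}
Let $\mu$ be a flat partition with core $\kappa$ and weight $w-1$. Then $\mu$ has exactly one successor $\lambda_0$ with $\ell(\lambda_0/\mu)=1$. If $\varphi$ is admissible and $\varphi(\lambda_0)\neq\frac12$, then $\varphi$ is constant on the successors of $\mu$. The condition $\varphi(\lambda_0)\neq\frac12$ always holds when $\mu$ has the form $[\nu,\e,\e]$.
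\end{lem}

\begin{proof}
Let $m(x)$ be the number of beads of $\mu$ in $\{x,x+1,x+2\}$. As $x$ increases, $m(x)$ passes from $3$ to $0$ in steps of size at most $1$. A step from $2$ to $1$ corresponds to an addable rim $3$-hook of leg length $1$, and a step from $1$ to $2$ corresponds to a removable one. There is no step of the second kind, so there is exactly one of the first.

All other successors have leg length $0$ or $2$. Applying \eqref{relation} to the constant function $1$ and to $\varphi$, we obtain
\[
f^{\lambda_0}=\sum_{\lambda\neq\lambda_0}f^\lambda
\qquad\text{and}\qquad
\varphi(\lambda_0)f^{\lambda_0}=\sum_{\lambda\neq\lambda_0}\varphi(\lambda)f^\lambda .
\]
If $\varphi(\lambda_0)\in\{0,1\}$, then $\varphi(\lambda)=\varphi(\lambda_0)$ for every successor $\lambda$.

Finally, suppose that $\mu=[\nu,\e,\e]$ and $\varphi(\lambda_0)=\frac12$. Then $\nu=\square$ and $\lambda_0=[\square,\e,\square]$. This does not happen for $\kappa=(1)$, where $\lambda_0=[(1,1),\e,\e]$. For $\kappa=\e$ we have $\mu=(3)$ and $\lambda_0=(3,2,1)$, and the first equation above reads $16=1+5+10$. The second would express $8$ as a sum of some of $1$, $5$ and $10$, which is impossible.
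\end{proof}

For the rest of the section we abbreviate $\varphi[\alpha,\e,\e]$ to $\varphi_\alpha$. Note that $\varphi_\alpha\in\{0,1\}$. We write $\nu^+$ for the partition obtained by adding a box to the first row of $\nu$.

\begin{pro}\label{gapone}
Let $\kappa=(2k,2k-2,\ldots,2)$ with $k\geq0$, and let $\varphi$ be admissible. Then $\varphi_\alpha=\varphi_{(w)}$ for all $\alpha\vdash w$.
\end{pro}

\begin{proof}
Here $b=c+1$. Let $x\equiv a\pmod3$. In a partition $[\nu,\e,\e]$, the positions $x+1$ and $x+2$ are both beads if $x<c$, and both gaps otherwise. So all these partitions are flat.

If $\alpha\neq(w)$, remove a box outside its first row to obtain $\nu$. Lemma \ref{star} gives $\varphi_\alpha=\varphi_{\nu^+}$. The result follows by repeating this step.
\end{proof}

For the core $(1)$, flat partitions no longer connect all the $\alpha$, and we also need to compare two character degrees.

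\begin{pro}\label{gaptwo}
Let $\kappa=(1)$, and let $\varphi$ be admissible. Then $\varphi_\alpha=\varphi_{(w)}$ for all $\alpha\vdash w$.
\end{pro}

\begin{proof}
Here $(a,b,c)=(0,-2,-4)$. In $[\nu,\e,\e]$, the position $3j+1$ is a bead if and only if $j\leq-1$, and $3j+2$ is a bead if and only if $j\leq-2$. Hence $[\nu,\e,\e]$ is flat exactly when $\nu$ has no removable box of content $-1$.

Let $d(\nu)$ be the number of non-removable boxes of $\nu$ with content $-1$. If $[\nu,\e,\e]$ is flat, then adding a box to $\nu$ does not change $d$.

Replacing $\varphi$ by $1-\varphi$ if necessary, we assume that $\varphi_{(w)}=0$. Suppose that $\varphi_\alpha=1$ for some $\alpha$. Choose such an $\alpha$ with $d(\alpha)$ minimal and, subject to this, with $\alpha_1$ maximal.

\underline{Step 1: the shape of $\alpha$.}
Let $u$ be any removable box of $\alpha$ outside the first row, and put $\nu=\alpha\setminus u$. If $[\nu,\e,\e]$ were flat, then $\nu^+$ would contradict the choice of $\alpha$, by Lemma \ref{star}. So $\nu$ has a removable box $x=(i+1,i)$, for some $i\geq 1$.

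As $u$ is addable to $\nu$, it does not have content $-1$. This holds for every choice of $u$, so $\alpha$ has no removable box of content $-1$. It follows that $x$ is the last box of content $-1$ in $\alpha$, and that $u$ is the only box of $\alpha$ immediately to the right of or below $x$. In particular $u$ is unique, $d(\alpha)=i$, and one of the following holds:
\begin{itemize}
\item[(a)] $u=(i+1,i+1)$ and $\alpha=(m,(i+1)^i)$, with $m\geq i+1$;
\item[(b)] $u=(i+2,i)$ and $\alpha=(m,i^{\,i+1})$, with $m\geq i$.
\end{itemize}

The partition $\mu=[\nu,\e,\e]$ has beads at $0$ and $-2$, and gaps at $-1$ and $-3$. Its successors of leg length $1$ are $\lambda_b=[\nu,\square,\e]$ and $\lambda_c=[\nu,\e,\square]$. Thus \eqref{relation} becomes
\begin{equation}\label{two}
\sum_{u'\text{ addable to }\nu}\varphi_{\nu\cup u'}\,f^{[\nu\cup u',\e,\e]}
=\varphi(\lambda_b)f^{\lambda_b}+\varphi(\lambda_c)f^{\lambda_c}.
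\end{equation}

\underline{Step 2: two vanishing statements.}
We claim that $\varphi(\lambda_b)=0$ if $(i+1,i+1)$ is addable to $\nu$, and that $\varphi(\lambda_c)=0$ if $(i+2,i)$ is addable to $\nu$.

Let $\rho=\nu\setminus x$. The partition $[\rho^+,\e,\e]$ is flat. Moreover $d(\rho^{++})=i-1$, so that $\varphi_{\rho^{++}}=0$. By Lemma \ref{star},
\[
\varphi[\rho^+,\square,\e]=\varphi[\rho^+,\e,\square]=0 .
\]

Suppose that $(i+1,i+1)$ is addable to $\nu$. Then $[\rho,\square,\e]$ has beads at $-5,-4,-3,1$ and gaps at $-2,-1,0,2,3$. Below $-5$ all its gaps are multiples of $3$, and above $3$ all its beads are multiples of $3$. So it is flat. Its successor of leg length $1$ is $[\rho,\square,\square]$, obtained by moving $-4$ to $-1$, and $\varphi$ cannot take the value $\frac12$ there. Lemma \ref{star} gives $\varphi(\lambda_b)=\varphi[\rho^+,\square,\e]=0$.

Suppose that $(i+2,i)$ is addable to $\nu$. Then $[\rho,\e,\square]$ has beads at $-6,-5,-3,-2,-1$ and gaps at $-4,0,1,2$, and it is flat in the same way. Its successor of leg length $1$ is again $[\rho,\square,\square]$, now obtained by moving $-2$ to $1$. Hence $\varphi(\lambda_c)=\varphi[\rho^+,\e,\square]=0$.

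\underline{Step 3: comparing degrees.}
Put $\lambda=[\alpha,\e,\e]$. The left side of \eqref{two} is at least $f^\lambda>0$. By Step 2, the boxes $(i+1,i+1)$ and $(i+2,i)$ are therefore not both addable to $\nu$. So for every addable box $u'\neq u$, the box $x$ is still removable in $\nu\cup u'$. Then $d(\nu\cup u')=i-1$, and $\varphi_{\nu\cup u'}=0$. Using Step 2 again, \eqref{two} yields
\begin{equation}\label{bound}
f^\lambda\leq f^{\lambda_c}\ \text{ in case (a)},\qquad f^\lambda\leq f^{\lambda_b}\ \text{ in case (b)}.
\end{equation}

In case (a) we have $i\geq2$, because $(i+2,i)$ is not addable to $\nu$. Hence $m\geq3$. By \eqref{kerov},
\[
R_\mu(z)=\frac{(z+3)(z-3)(z-3m+3)}{z\,(z+3i+3)(z-3i)(z-3m)(z+2)(z+4)},
\]
where two factors cancel if $m=i+1$. By Lemma \ref{residue},
\[
\frac{f^\lambda}{f^{\lambda_c}}=\left|\frac{\Res_{z=0}R_\mu}{\Res_{z=-4}R_\mu}\right|
=\frac17\Bigl(9-\frac4{i(i+1)}\Bigr)\Bigl(1-\frac4{m(3m+1)}\Bigr)
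\geq\frac17\cdot\frac{25}3\cdot\frac{13}{15}>1 .
\]

In case (b),
\[
R_\mu(z)=\frac{(z+3)(z+9)(z-3m+3)}{(z+6)(z+3i+6)(z-3i+3)(z-3m)(z+2)(z+4)},
\]
with cancellation if $i=1$ or $m=i$. For all $m\geq i\geq1$ we get
\[
\frac{f^\lambda}{f^{\lambda_b}}=\left|\frac{\Res_{z=-6}R_\mu}{\Res_{z=-2}R_\mu}\right|
=\frac17\Bigl(9-\frac4{i(i+1)}\Bigr)\Bigl(1+\frac4{(m+2)(3m-1)}\Bigr)>1 .
\]
In both cases this contradicts \eqref{bound}.
\end{proof}

We can now put the two halves together.

\begin{proof}[Proof of Theorem \ref{thmB}]
Blocks of weight $0$, and the blocks that they cover, contain a single irreducible character. So we may assume that $B$ has weight $w\geq1$. Multiplication by the sign character preserves the hypothesis of the conjecture, conjugates the core, and does not change restrictions to $\mathsf{A}_n$. We may therefore also assume that the core $\kappa$ of $B$ appears in \eqref{cores}. The condition $k\not\equiv4\pmod9$ ensures that $27\nmid D$.

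Let $G\in\{\mathsf{S}_n,\mathsf{A}_n\}$, and let $J\subseteq\Irr(G)$ be such that $\theta_J$ vanishes on the $3$-singular elements. Let $\varphi$ be the admissible function given by Lemma \ref{admissible}. By Propositions \ref{gapone} and \ref{gaptwo}, the value $\varphi[\alpha,\e,\e]\in\{0,1\}$ is independent of $\alpha$. After replacing $J$ by its complement if necessary, this value is $0$. Theorem \ref{pure} then shows that $\varphi$ vanishes on all of $\mathcal{P}$.

Thus no irreducible constituent of $\chi_G$, for $\chi\in\Irr(B)$, belongs to $J$. For $G=\mathsf{S}_n$ this is the assertion. For $G=\mathsf{A}_n$ it is also enough, because every irreducible character of a block covered by $B$ lies under some character of $B$ (see Chapter 9 of \cite{N}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The principal $3$-block of $\mathsf{S}_n$ has core $\e$, $(1)$ or $(2)$, according to the residue of $n$ modulo $3$, and it covers the principal $3$-block of $\mathsf{A}_n$. Theorem \ref{thmB} applies in all three cases.
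\end{proof}

\end{document}
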